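\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\K}{\mathcal K}
\newcommand*{\X}{\mathcal X}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\Star}{$^*$\nobreakdash-}

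\begin{document}
\title[Compact extensions and symmetric group algebras]{Compact extensions, compacting automorphisms and symmetric group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working with algebras of properly supported invariant kernels, we prove that an amenable locally compact group has a symmetric $L^1$-algebra whenever one of its closed cocompact subgroups does. In particular, every compact extension of a symmetric group is symmetric, whether or not it splits. We also prove that all semidirect products by compacting automorphisms are symmetric. It follows that a hyperbolic locally compact group is symmetric if and only if it is amenable.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve two problems about symmetric group algebras by inducing positive forms from subgroups. A locally compact group $G$ is called \emph{symmetric}, or \emph{Hermitian}, if every self-adjoint element of $L^1(G)$ has real spectrum. Deciding which groups have this property is a classical task of harmonic analysis, surveyed in \cite[\S12.6.22]{Palmer}. Samei and Wiersma showed in \cite{SW} that symmetric groups are amenable, and Omland \cite{Omland} has recently characterized the discrete ones as the FC-hypercentral groups. For general locally compact groups no such description is available.

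The first problem concerns compact extensions: if $N$ is a symmetric closed normal subgroup of $G$ and $G/N$ is compact, must $G$ be symmetric? Bailey \cite{Bailey} proved this for semidirect products with finite groups, and Leptin \cite{Leptin} for all finite extensions. In 1979 Leptin and Poguntke \cite{LP} treated semidirect products with compact groups, and Ludwig \cite{Ludwig} treated compact extensions of nilpotent groups. Since symmetry passes to quotients, the theorem of Leptin and Poguntke covers all cases in which $G=NC$ for a compact subgroup $C$. But such a subgroup need not exist, as one sees from inclusions of the form $M\rtimes\Z\sbe M\rtimes\R$. To our knowledge the general case has remained open. The permanence results listed in \cite[Theorem~12.5.18]{Palmer} and in the introduction of \cite{Flores:Twisted} do not contain it.

The second problem concerns amenable groups of exponential growth. The real $ax+b$-group has long been known to be symmetric, and Poguntke \cite{Poguntke} determined all symmetric exponential Lie groups. Much less is known in the totally disconnected case. Carter \cite{Carter} proved in 2025 that the affine group of a local field is symmetric, which gave the first totally disconnected examples of exponential growth. His argument needs a dual action with finitely many orbits. In the last section of \cite{Carter} he records as open a question from \cite[\S3.6]{Palma}: is $\Q_p\rtimes\Z$ symmetric, and what about its generalizations? The group $\Q_p\rtimes\Z$ is one of the simplest amenable hyperbolic groups. By a theorem of Caprace, Cornulier, Monod and Tessera \cite{CCMT}, the non-elementary amenable hyperbolic groups are exactly the semidirect products $N\rtimes\Z$ and $N\rtimes\R$ in which $N$ is non-compact and the generator acts by a \emph{compacting} automorphism, that is, one which eventually moves every element of $N$ into a fixed compact set. The group $N$ may be very far from abelian. The full stabilizer of an end in the automorphism group of a regular tree is an example.

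We prove the following:
\begin{enumerate}
\item Let $H$ be a closed cocompact subgroup of $G$ such that $G/H$ has an invariant measure. If $H$ is symmetric, then so is $G$ (Theorem~\ref{thm:cocompact}). This solves the compact extension problem. It also applies to subgroups which are not normal, and it holds with coefficients in an arbitrary Banach \Star{}algebra. A group with a symmetric cocompact subgroup is therefore symmetric if and only if it is amenable.
\item If $\alpha$ is a compacting automorphism of a locally compact group $N$, then $N$ and $N\rtimes_\alpha\Z$ are symmetric (Theorem~\ref{thm:compacting}). Together with (1), this shows that a hyperbolic locally compact group is symmetric if and only if it is amenable (Theorem~\ref{thm:hyperbolic}). Among the groups covered are $\Q_p\rtimes\Z$, all semidirect products of contraction groups with $\Z$, and all scale groups.
\end{enumerate}

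For (1) we replace the missing compact subgroup by a Morita context. Green's imprimitivity theorem \cite{Green} relates $C^*(H)$ to $C(G/H)\rtimes G$, and both algebras can be realized by $H$-invariant kernels on the proper $H$-space $G\sqcup H$. We complete the properly supported kernels in the norm of the Schur test. The resulting Banach \Star{}algebra contains $L^1(H)$ as a corner and $L^1(G)$ as a closed subalgebra, and we show that it inherits symmetry from the corner. For (2) we show that, up to a problem with compact normal subgroups, $N$ always contains a contracted normal subgroup on which it acts boundedly. This makes Ludwig's method of invariant forms applicable to $N$. It also provides ``wandering'' measures on $N$, along which forms can be induced to $N\rtimes\Z$.

The paper is organized as follows. Section~\ref{sec:prel} fixes notation. In \S\ref{sec:kernels} we prove the induction principle used in both parts and apply it to kernel algebras. Compact extensions are discussed in \S\ref{sec:extensions}, together with examples which limit possible improvements. Compacting automorphisms and hyperbolic groups are the subject of \S\ref{sec:compacting}.

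\section{Preliminaries}\label{sec:prel}

All Banach \Star{}algebras are complex and have isometric involutions. We write $\tilde A$ for $A$ with a unit adjoined, and $A^+$ for the closure of the set of finite sums $\sum_j a_j^*a_j$ with $a_j\in A$. We call $A$ \emph{symmetric} if its self-adjoint elements have real spectrum. By the Shirali--Ford theorem, this is equivalent to asking that all elements $a^*a$ have non-negative spectrum. We use two classical facts, for which see \cite[\S4.7]{Rickart} and \cite[\S11.4]{Palmer}:
\begin{enumerate}[(S1)]
\item Closed \Star{}subalgebras of symmetric Banach \Star{}algebras are symmetric.
\item If $B$ is symmetric and $I$ is a proper left ideal of $\tilde B$, then there is a continuous positive functional $\omega$ on $\tilde B$ with $\omega(1)=1$ and $\omega(I)=0$.
\end{enumerate}

A left $A$-module $E$ is \emph{simple} if $E\neq0$ and $Av=E$ for every non-zero $v\in E$. Such a module has the form $A/I$ for a maximal modular left ideal $I$. Since $I$ is closed, $E$ is a Banach module. The class $\xi$ of a right unit modulo $I$ satisfies
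\begin{equation}\label{eq:cyclic}
a\xi=a+I\quad\text{for all }a\in A.
\end{equation}
We call $E$ \emph{unitarizable} if it carries a non-zero positive semidefinite Hermitian form with $\langle av,w\rangle=\langle v,a^*w\rangle$ for all $a\in A$ and $v,w\in E$. The null space of such a form is a proper submodule, so the form is definite. Hence self-adjoint elements have only real eigenvalues on a unitarizable simple module. The following criterion is well known.

\begin{lemma}\label{lem:criterion}
If $A$ is not symmetric, then some self-adjoint element of $A$ has a non-real eigenvalue on some simple $A$-module. In particular, $A$ is symmetric if all its simple modules are unitarizable.
\end{lemma}
\begin{proof}
Let $a=a^*$ have a non-real spectral value $\lambda$. Since $(\lambda-a)^*=\bar\lambda-a$, one of these two elements has no left inverse in $\tilde A$, say $\lambda-a$. Then $A(1-\lambda^{-1}a)$ is a proper modular left ideal, so it is contained in a maximal one $I$. The class $\xi$ of $\lambda^{-1}a$ in $A/I$ is non-zero, and $a\xi=a+I=\lambda\xi$.
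\end{proof}

Let $G$ be a locally compact group with left Haar measure and modular function $\Delta_G$, so that $\int F(xs)\dd x=\Delta_G(s)^{-1}\int F(x)\dd x$. Given a strongly continuous action $\gamma$ of $G$ on $A$ by isometric \Star{}automorphisms, $L^1(G,A)$ denotes the $L^1$-completion of $C_c(G,A)$ with the operations
\[
f*g(s)=\int_G f(r)\gamma_r(g(r^{-1}s))\dd r,\qquad f^*(s)=\Delta_G(s)^{-1}\gamma_s(f(s^{-1})^*).
\]
Closed left ideals of $L^1(G)$ are invariant under left translations. A simple $L^1(G)$-module $E$ therefore carries a strongly continuous isometric representation $\pi$ of $G$. Its integrated form, also denoted by $\pi$, is defined on the measure algebra $M(G)$ and extends the module structure.

Lie groups are allowed to be disconnected, and $G_0$ denotes the identity component of $G$. We use the following standard facts from structure theory (see \cite{MZ}). A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group. An extension of a Lie group by a Lie group is a Lie group. If $G_0$ is compact, then $G$ has a compact open subgroup.

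\section{Induced forms and algebras of invariant kernels}\label{sec:kernels}

We begin with a version of Rieffel induction \cite{Rieffel:Induced} for simple modules. It is close to the technique of cutting down by idempotents used in \cite{Poguntke}, but the element $c$ below need not be idempotent.

\begin{proposition}\label{prop:induction}
Let $B$ be a symmetric closed \Star{}subalgebra of a Banach \Star{}algebra $A$. Suppose that $c\in A$ satisfies
\begin{equation}\label{eq:positive}
c^*ac\in B\quad\text{and}\quad c^*a^*ac\in B^+\qquad\text{for all }a\in A.
\end{equation}
Then every simple $A$-module $E$ with $cc^*E\neq0$ is unitarizable.
\end{proposition}
\begin{proof}
Choose $w\in E$ with $cc^*w\neq0$ and put $v=c^*w$. Then $I=\{b\in\tilde B: bv=0\}$ is a proper left ideal of $\tilde B$. Let $\omega$ be a functional as in (S2). Since $cv\ne0$, we have $Acv=E$, and we define
\[
\langle acv,a'cv\rangle:=\omega(c^*a'^*ac)\qquad\text{for }a,a'\in A.
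\]
If $acv=0$, then $c^*a'^*ac\in I$ and the right hand side vanishes. As $\omega$ is Hermitian, the same holds if $a'cv=0$. So the form is well defined. It is positive by \eqref{eq:positive}, and it clearly satisfies $\langle ax,y\rangle=\langle x,a^*y\rangle$.

To see that it is non-zero, choose $a$ with $acv\neq0$ and then $a'$ with $a'^*acv=w$. We get $c^*a'^*acv=v$. Thus $1-c^*a'^*ac\in I$, and $\langle acv,a'cv\rangle=\omega(1)=1$.
\end{proof}

For the rest of this section, $\gamma$ is an action of $G$ on a Banach \Star{}algebra $A$ as in \S\ref{sec:prel}, and $H$ is a closed subgroup such that $G/H$ is compact and carries an invariant Radon measure. The last condition is equivalent to $\Delta_G|_H=\Delta_H$, so we write $\Delta$ for both modular functions.

Let $Z=Z_G\sqcup Z_H$ be the disjoint union of a copy of $G$ and a copy of $H$, each with its own left Haar measure. The group $H$ acts freely and properly on $Z$ by right translation, and
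\begin{equation}\label{eq:modulus}
\int_Z F(zh)\dd z=\Delta(h)^{-1}\int_Z F(z)\dd z\qquad\text{for }h\in H.
\end{equation}
This is where the invariant measure on $G/H$ is used. By cocompactness we may fix a compact set $M\sbe Z$ with $MH=Z$.

\begin{definition}\label{def:kernels}
Let $\K_c$ be the space of continuous functions $k\colon Z\times Z\to A$ such that
\begin{enumerate}[(i)]
\item $k(xh,yh)=\Delta(h)^{-1}\gamma_{h^{-1}}(k(x,y))$ for all $x,y\in Z$ and $h\in H$;
\item for every compact $C\sbe Z$ there is a compact $C'\sbe Z$ with $k(x,y)=k(y,x)=0$ whenever $x\in C$ and $y\notin C'$.
\end{enumerate}
We equip $\K_c$ with the operations
\[
kl(x,y)=\int_Z k(x,z)l(z,y)\dd z,\qquad k^*(x,y)=k(y,x)^*
\]
and with the \emph{Schur norm}
\[
\|k\|=\max\Big\{\sup_{x\in Z}\int_Z\|k(x,y)\|\dd y,\ \sup_{y\in Z}\int_Z\|k(x,y)\|\dd x\Big\}.
\]
The completion of $\K_c$ is denoted by $\K$.
\end{definition}

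Products of kernels are continuous and satisfy (ii), and they satisfy (i) by \eqref{eq:modulus}. The same formula shows that the two integrals in the definition of $\|k\|$ are $H$-invariant functions of $x$ and $y$, respectively. So both suprema may be taken over $M$. If $M'$ corresponds to $M$ as in (ii), then
\begin{equation}\label{eq:estimate}
\|k\|\le\vol(M')\cdot\sup\{\|k(x,y)\|:(x,y)\in(M\times M')\cup(M'\times M)\}.
\end{equation}
In particular, $\|k\|$ is finite. The norm is submultiplicative by Fubini's theorem, so $\K$ is a Banach \Star{}algebra.

\begin{remark}
The algebra $\K_c$ plays the role of a generalized fixed-point algebra for the proper action of $H$ on $Z$, in the sense of \cite{Rieffel:Proper}. The technique of working with the compactly supported fixed-point algebra and choosing its completion afterwards is used for $C^*$-norms by Buss and Echterhoff \cite{BE}. For unimodular groups the Schur norm is Hahn's $I$-norm \cite{Hahn} on the linking groupoid of $G\ltimes G/H$ and $H$. Symmetry of $I$-norm algebras was studied by Austad and Ortega \cite{AO}, and Flores \cite{Flores:Groupoids} relates it to the isotropy groups in the discrete case. We shall not need any result from these papers.
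\end{remark}

\begin{lemma}\label{lem:embedding}
For $J=G$ or $J=H$ and $f\in C_c(J,A)$, put
\[
\iota_J(f)(x,y)=\Delta(y)^{-1}\gamma_{x^{-1}}(f(xy^{-1}))\quad\text{if }x,y\in Z_J,
\]
and $\iota_J(f)(x,y)=0$ otherwise. Then $\iota_J$ extends to an isometric \Star{}homomorphism $L^1(J,A)\to\K$. Every $k\in\K_c$ which vanishes outside $Z_H\times Z_H$ lies in the image of $\iota_H$.
\end{lemma}
\begin{proof}
Conditions (i) and (ii) are immediate. For $x,y\in Z_J$, the substitution $r=xz^{-1}$ gives
\begin{align*}
\iota_J(f)\iota_J(g)(x,y)
&=\Delta(y)^{-1}\gamma_{x^{-1}}\Big(\int_J f(xz^{-1})\gamma_{xz^{-1}}(g(zy^{-1}))\Delta(z)^{-1}\dd z\Big)\\
&=\Delta(y)^{-1}\gamma_{x^{-1}}\big(f*g(xy^{-1})\big).
\end{align*}
Both $\iota_J(f)^*(x,y)$ and $\iota_J(f^*)(x,y)$ are equal to $\Delta(x)^{-1}\gamma_{y^{-1}}(f(yx^{-1})^*)$. Moreover,
\[
\int_J\|f(xy^{-1})\|\Delta(y)^{-1}\dd y=\|f\|_1=\Delta(y)^{-1}\int_J\|f(xy^{-1})\|\dd x,
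\]
so $\iota_J$ is isometric. If $k$ vanishes outside $Z_H\times Z_H$, then $f(h):=\gamma_h(k(h,e))$ has compact support by (ii), and $k=\iota_H(f)$ by (i).
\end{proof}

Let $\X$ be the set of all $k\in\K_c$ which vanish outside $Z\times Z_H$. This is a left ideal of $\K_c$. The next lemma gives both the fullness and the positivity of the associated Morita context.

\begin{lemma}\label{lem:averaging}
For every $k\in\K_c$, the element $kk^*$ is a norm limit of finite sums $\sum_j c_jc_j^*$ with $c_j\in\X$. If $k$ vanishes outside $Z_H\times Z$, then the $c_j$ can be chosen to vanish outside $Z_H\times Z_H$.
\end{lemma}
\begin{proof}
For $z\in Z$ define $k_z\in\X$ by $k_z(x,h)=k(x,zh)$ for $x\in Z$ and $h\in Z_H=H$. It satisfies (i) because $k$ does, and it satisfies (ii) because the action of $H$ is proper. The function
\[
F(z,x,y):=k_zk_z^*(x,y)=\int_H k(x,zh)k(y,zh)^*\dd h
\]
is continuous on $Z\times Z\times Z$.

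Choose a non-negative $\kappa\in C_c(Z)$ with $\int_H\kappa(zh)\dd h=1$ for all $z\in Z$. Such a function is obtained by normalizing any non-negative function in $C_c(Z)$ which is strictly positive on $M$. For $\Phi\in C_c(Z,A)$, equation \eqref{eq:modulus} gives
\[
\int_Z\kappa(z)\int_H\Phi(zh)\dd h\dd z
=\int_Z\Phi(z)\int_H\kappa(zh^{-1})\Delta(h)^{-1}\dd h\dd z
=\int_Z\Phi(z)\dd z.
\]
Taking $\Phi(z)=k(x,z)k(y,z)^*$, we obtain
\begin{equation}\label{eq:average}
kk^*(x,y)=\int_Z\kappa(z)F(z,x,y)\dd z.
\end{equation}
The kernels $kk^*$ and $k_zk_z^*$ vanish at $(x,y)$ unless $k(x,z')$ and $k(y,z')$ are both non-zero for some $z'$. Hence one compact set $M'$ corresponds to $M$, as in (ii), for all of them simultaneously. On the compact set $(M\times M')\cup(M'\times M)$ the integral \eqref{eq:average} is a uniform limit of Riemann sums $\sum_j\lambda_jF(z_j,x,y)$ with $\lambda_j\geq0$. By \eqref{eq:estimate}, the sums $\sum_j\lambda_jk_{z_j}k_{z_j}^*$ converge to $kk^*$ in norm. So we may take $c_j=\lambda_j^{1/2}k_{z_j}$. The last assertion is clear from the definition of $k_z$.
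\end{proof}

\begin{theorem}\label{thm:kernels}
The algebra $\K$ is symmetric if and only if $L^1(H,A)$ is symmetric.
\end{theorem}
\begin{proof}
One implication follows from (S1) and Lemma~\ref{lem:embedding}. For the other, assume that $B:=\iota_H(L^1(H,A))$ is symmetric.

We first check that every $c\in\X$ satisfies \eqref{eq:positive}. By continuity it suffices to consider $a\in\K_c$. The kernel $c^*ac$ vanishes outside $Z_H\times Z_H$, so it lies in $B$. The kernel $k=c^*a^*$ vanishes outside $Z_H\times Z$, so $c^*a^*ac=kk^*\in B^+$ by Lemma~\ref{lem:averaging}.

If $\K$ is not symmetric, Lemma~\ref{lem:criterion} provides a simple module $E$ and a self-adjoint $a\in\K$ with a non-real eigenvalue on $E$. Then $aa^*=a^2$ acts non-trivially on $E$. By Lemma~\ref{lem:averaging}, $aa^*$ is a limit of sums of elements $cc^*$ with $c\in\X$. So $cc^*E\neq0$ for some $c\in\X$. Proposition~\ref{prop:induction} shows that $E$ is unitarizable, which is a contradiction.
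\end{proof}

\section{Compact extensions}\label{sec:extensions}

The results of the previous section give our first main theorem.

\begin{theorem}\label{thm:cocompact}
Let $H$ be a closed subgroup of a locally compact group $G$ such that $G/H$ is compact and carries an invariant Radon measure. Let $G$ act strongly continuously on a Banach \Star{}algebra $A$ by isometric \Star{}automorphisms. If $L^1(H,A)$ is symmetric, then so is $L^1(G,A)$. In particular, $G$ is symmetric if $H$ is.
\end{theorem}
\begin{proof}
The algebra $\K$ is symmetric by Theorem~\ref{thm:kernels}. By Lemma~\ref{lem:embedding} it contains $L^1(G,A)$ as a closed \Star{}subalgebra, so (S1) applies.
\end{proof}

\begin{remark}
For compact $G$ and $H=\{e\}$ we recover the theorem of Leptin and Poguntke \cite{LP} that $L^1(G,A)$ is symmetric if $A$ is. Another special case says that $L^1(\R,A)$ is symmetric as soon as $\ell^1(\Z,A)$ is. No unimodularity or countability assumption is needed.
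\end{remark}

Following \cite{LP}, we call $G$ \emph{rigidly symmetric} if $L^1(G,A)$ is symmetric for every $C^*$-algebra $A$ with the trivial action. The Haar measure of a quotient group is invariant, so we obtain:

\begin{corollary}[Compact extensions]\label{cor:extensions}
Let $N$ be a closed normal subgroup of $G$ with $G/N$ compact. If $N$ is symmetric, then $G$ is symmetric. If $N$ is rigidly symmetric, then $G$ is rigidly symmetric.
\end{corollary}

\begin{corollary}\label{cor:amenable}
Suppose that $G$ has a closed cocompact subgroup $H$ which is symmetric. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is symmetric;
\item $G$ is amenable;
\item $G/H$ carries an invariant probability measure.
\end{enumerate}
\end{corollary}
\begin{proof}
Every symmetric locally compact group is amenable by \cite{SW}. An amenable group preserves a probability measure on every compact space on which it acts continuously. The implication from (iii) to (i) is Theorem~\ref{thm:cocompact}.
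\end{proof}

\begin{example}
(1) The invariant measure cannot be omitted from Theorem~\ref{thm:cocompact}. The upper triangular subgroup of $\mathrm{SL}_2(\R)$ is cocompact, and it is symmetric as a finite extension of the $ax+b$-group. But $\mathrm{SL}_2(\R)$ is not amenable.

(2) The converse of Corollary~\ref{cor:extensions} is false. We use Poguntke's criterion \cite{Poguntke} for a simply connected exponential solvable Lie group with Lie algebra $\mathfrak g$. For $\ell\in\mathfrak g^*$ let $\mathfrak g_\ell$ be its coadjoint stabilizer and put $\mathfrak m_\ell=\mathfrak g_\ell+[\mathfrak g,\mathfrak g]$. Then the group is symmetric if and only if every $\ell$ vanishes on the last term of the descending central series of $\mathfrak m_\ell$.

Let $\mathfrak g$ have the basis $S,T,X,Y,W$ with non-zero brackets
\[
[T,X]=X,\quad [T,Y]=-Y,\quad [X,Y]=[S,T]=W.
\]
Suppose that $\ell$ does not vanish on $[\mathfrak g,\mathfrak g]=\langle X,Y,W\rangle$. Bracketing with $S$ if $\ell(W)\neq0$, and with $X$ or $Y$ otherwise, we see that elements of $\mathfrak g_\ell$ have no $T$-component. So $\mathfrak m_\ell$ is nilpotent, and the corresponding group $G$ is symmetric. The ideal $\mathfrak h=\langle T,X,Y,W\rangle$ violates the criterion at the functional dual to $W$, and its group $H$ is the well-known non-symmetric example of \cite{LP}. Now $G=H\rtimes\R$, and $N=H\rtimes\Z$ is normal in $G$ with $G/N\cong\mathbb T$. As $H$ is open in $N$, it follows from (S1) that $N$ is not symmetric.
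\end{example}

We do not know whether cocompactness can be weakened to finite covolume in Theorem~\ref{thm:cocompact}.

\section{Compacting automorphisms and hyperbolic groups}\label{sec:compacting}

\begin{definition}[see \cite{CCMT}]
An automorphism $\alpha$ of a locally compact group $N$ is \emph{compacting} if there is a compact set $\Omega\sbe N$ such that, for each $x\in N$, we have $\alpha^n(x)\in\Omega$ for all sufficiently large $n$.
\end{definition}

Throughout this section $\alpha$ is compacting, $G=N\rtimes_\alpha\Z$, and $t$ is the generator of $\Z$, so that $txt^{-1}=\alpha(x)$. A subset $Y\sbe N$ is called \emph{$\alpha$-invariant} if $\alpha(Y)=Y$. Observe that $\alpha$ induces a compacting automorphism on the quotient of $N$ by any closed $\alpha$-invariant normal subgroup. Facts of the following kind appear in \cite{CCMT}, and we include a proof for completeness.

\begin{lemma}\label{lem:basic}
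\begin{enumerate}[(i)]
\item There is a compact $\alpha$-invariant subgroup $L\sbe N$ which contains all compact $\alpha$-invariant subsets. For every compact $C\sbe N$ and every neighbourhood $W$ of $L$, we have $\alpha^n(C)\sbe W$ for all large $n$.
\item The group $G$ has a largest compact normal subgroup $K$, and $K\sbe L$.
\item If $N_0$ is compact, there is a compact open subgroup $U\supseteq L$ of $N$ with $\alpha(U)\sbe U$. The subgroups $U_n:=\alpha^{-n}(U)$ increase to $N$.
\item Every open subgroup of $G$ which is not contained in $N$ has finite index.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The closed sets $\bigcap_{n\geq m}\alpha^{-n}(\Omega)$ cover $N$, so one of them has interior by Baire's theorem. Any compact $C$ is covered by finitely many left translates of that set. Hence $\alpha^n(C)\sbe\Omega^2$ for large $n$. In particular, all compact $\alpha$-invariant sets lie in $L:=\bigcap_{n\in\Z}\alpha^n(\Omega^2)$. So the compact set $L$ consists of all elements with relatively compact $\alpha$-orbit, and it is a subgroup. If $x_i\in C$ and $n_i\to\infty$, then $(\alpha^{n_i}(x_i))_i$ has cluster points, and the whole $\alpha$-orbit of each of them lies in $\Omega^2$. They therefore belong to $L$, which proves the last assertion.

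(ii) A compact normal subgroup of $G$ lies in $N$ and is $\alpha$-invariant, so it lies in $L$. Thus $K=\bigcap_{x\in N}xLx^{-1}$ is the largest one.

(iii) A compact open subgroup of $N$ has only finitely many $L$-conjugates. Multiplying their intersection by $L$ gives a compact open subgroup $W\supseteq L$. By (i) we have $\alpha^n(W)\sbe W$ for large $n$. So $U=\bigcap_{n\geq0}\alpha^{-n}(W)$ is a finite intersection, and it is open. It contains $L$ and satisfies $\alpha(U)\sbe U$. The $U_n$ exhaust $N$ by (i).

(iv) An open subgroup $P$ contains $N_0$. We may therefore divide by $N_0$ and use (iii). Suppose that $h=xt^k\in P$ with $k>0$ and $x\in U_m$. For $j\geq m$ we have $h^{-1}U_jh=U_{j+k}$, and hence $[U_{j+k}:U_{j+k}\cap P]=[U_j:U_j\cap P]$. These indices are finite and do not grow along $j=m,m+k,\dots$. So $N\cap P$ has finite index in $N$. The image of $P$ has finite index in $\Z$ as well.
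\end{proof}

The next result supplies the normal subgroups on which everything else depends. For totally disconnected contraction groups, compare the much finer results of Gl\"ockner and Willis \cite{GW}. In our situation the contraction group of $\alpha$ need not be closed.

\begin{proposition}\label{prop:structure}
Suppose that $N$ is not compact and that $K$ is a Lie group. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a non-trivial compact normal subgroup $D$ of $N$ with $\alpha(D)\sbe D$ and $\bigcap_{n\geq0}\alpha^n(D)=\{e\}$.
\item There are a continuous representation $\rho$ of $G$ on a finite-dimensional real vector space $V$ and a non-trivial continuous homomorphism $\phi\colon V\to N$ such that
\[
g\phi(v)g^{-1}=\phi(\rho(g)v)\quad\text{for all }g\in G,\ v\in V,
\]
the group $\rho(N)$ is bounded, and $\rho(t)$ has spectral radius less than $1$.
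\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Case 1: $N_0$ is compact.} Let $U$ and $U_n$ be as in Lemma~\ref{lem:basic}(iii). Since $N$ is not compact, $\alpha(U)$ is a proper open subgroup of $U$. So $\alpha$ multiplies Haar measure by a factor less than $1$. Consider the compact normal subgroup $C=\bigcap_{x\in N}xUx^{-1}$ of $N$. We claim that
\begin{equation}\label{eq:core}
C\not\sbe\alpha(U).
\end{equation}
Indeed, let $R_n=\bigcap_{x\in U_n}xUx^{-1}$ for $n\geq 0$. This is the largest normal subgroup of $U_n$ contained in $U$, and it is open because $[U_n:U]$ is finite. The $R_n$ decrease to $C$. If $C\sbe\alpha(U)$, then $R_n\sbe\alpha(U)$ for some $n$ by compactness. Then $\alpha^{-1}(R_n)$ is contained in $U$ and is normalized by $U_{n+1}\supseteq U_n$. Thus $\alpha^{-1}(R_n)\sbe R_n$, which is impossible because $\alpha^{-1}$ increases Haar measure.

The groups $C_n=\alpha^n(C)$ are normal in $N$, decrease with $n$ and contain $K$. Their intersection is compact and normal in $G$, so it equals $K$. As $K\sbe\alpha(U)$, it follows from \eqref{eq:core} that $C_n\neq K$ for all $n$.

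The Lie group $K$ has no small subgroups. By the Peter--Weyl theorem, there is thus a closed normal subgroup $W$ of $U$ such that $W\cap K=\{e\}$ and $U/W$ is a Lie group. Let $q\colon U\to U/W$ be the quotient map and put $D_n=W\cap C_n$ for $n\geq0$. The closed subgroups $q(C_n)$ of the compact Lie group $U/W$ decrease to $q(K)$, so they are eventually equal to $q(K)$. Hence $C_n=KD_n$ for large $n$.

The compact groups $\alpha(D_n)\sbe C_{n+1}$ decrease to $\{e\}$. Since $U/W$ has no small subgroups, $q(\alpha(D_n))$ is trivial for large $n$, that is, $\alpha(D_n)\sbe D_{n+1}$. As $K\alpha(D_n)=C_{n+1}\supseteq D_{n+1}$ and $K\cap D_{n+1}=\{e\}$, we conclude that $\alpha(D_n)=D_{n+1}$ for all $n$ from some $m$ on.

Put $D=D_m$, which is non-trivial because $KD=C_m\neq K$. For each $j\geq0$ the group $\alpha^j(D)=D_{m+j}$ is normal in $U$, so $D$ is normalized by $U_j$. Therefore $D$ is normal in $N$, and (a) holds.

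\emph{Case 2: $N_0$ is not compact.} The largest compact normal subgroup of $N_0$ is normal in $G$. It is therefore contained in $K$, and hence is a Lie group. So $N_0$ is a Lie group. Let $\Ad$ be the adjoint representation of $G$ on its Lie algebra $\mathfrak n$, and let $T=\Ad(t)$. The group $N_0$ has infinite Haar measure, but all its compact subsets are eventually mapped into one compact set by Lemma~\ref{lem:basic}(i). Thus $|\det T|<1$. Let $r<1$ be the smallest modulus of an eigenvalue of $T$, and put
\[
\mathfrak z=\{X\in\mathfrak n:\limsup\nolimits_n\|T^nX\|^{1/n}\leq r\}.
\]
This subspace is non-zero and $T$-invariant, and the upper limit is at least $r$ for every $X\neq0$. For $X,Y\in\mathfrak z$ the upper limit for $[X,Y]$ is at most $r^2<r$, so $\mathfrak z$ is abelian. For $x\in N$ we have $T^n\Ad(x)=\Ad(\alpha^n(x))T^n$, and $\alpha^n(x)\in\Omega$ for large $n$. So $\mathfrak z$ is $G$-invariant.

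Let $V\sbe\mathfrak z$ be a minimal non-zero $G$-invariant subspace, let $\rho$ be the representation of $G$ on $V$, and let $\phi=\exp|_V$. It only remains to show that $\rho(N)$ is bounded. The function $\tr\rho$ is bounded on $N$, since $\tr\rho(x)=\tr\rho(\alpha^n(x))$. As $N$ is normal in $G$, it acts completely reducibly on $V$. Hence the algebra spanned by $\rho(N)$ is semisimple, and the trace form is non-degenerate on it. Choose a basis $\rho(x_1),\dots,\rho(x_d)$ of this algebra with $x_i\in N$. The coordinates of $\rho(x)$ in the dual basis are the bounded functions $\tr\rho(xx_i)$, so (b) holds.
\end{proof}

We now show that $N$ itself is symmetric. The method of enlarging the invariance group of a positive form step by step is due to Ludwig \cite{Ludwig}, and a transfinite version for discrete groups is sketched in \cite[\S5]{Omland}. We prove the variant that we need.

Fix a simple $L^1(N)$-module $E$, and let $\mathcal P$ be the cone of bounded positive semidefinite Hermitian forms on $E$. We abbreviate $p(v,v)$ to $p(v)$ and let $N$ act on $\mathcal P$ by $(x\cdot p)(v)=p(\pi(x)^{-1}v)$. A closed normal subgroup of $N$ will be called \emph{good} if it fixes a non-zero element of $\mathcal P$. The trivial subgroup is good, as the forms $|\eta(\cdot)|^2$ with $\eta\in E^*$ show.

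\begin{lemma}\label{lem:good}
\begin{enumerate}[(i)]
\item The closure of the union of a chain of good subgroups is good.
\item Let $H$ be good and let $H'\supseteq H$ be a closed normal subgroup of $N$ with $H'/H$ compact. Then $H'$ is good.
\item Let $H$ be good, let $\rho$ be an orthogonal representation of $N/H$ on a Euclidean space $V$, and let $\phi\colon V\to N/H$ be a continuous homomorphism with $x\phi(v)x^{-1}=\phi(\rho(x)v)$ for all $x\in N/H$ and $v\in V$. Then the preimage of $\overline{\phi(V)}$ in $N$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be as in \eqref{eq:cyclic}, and put $|p|=\sup_{x\in N}p(\pi(x)\xi)$. Since $p^{1/2}$ is a continuous seminorm, we have $p(f\xi)^{1/2}\leq\|f\|_1|p|^{1/2}$ for $f\in L^1(N)$. Hence $p(v)\leq|p|\,\|v\|^2$ for all $v\in E$. It follows that
\[
\mathcal Q=\{p\in\mathcal P:|p|\leq2,\ p(\xi)\geq1\}
\]
is compact in the topology of pointwise convergence. Moreover, every non-zero $p\in\mathcal P$ has a translate with a positive multiple in $\mathcal Q$. So $\mathcal Q$ meets every non-zero $N$-invariant subcone of $\mathcal P$. Note also that the stabilizer in $N$ of any $p\in\mathcal P$ is closed, because $\pi$ is strongly continuous.

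(i) The forms fixed by a good subgroup constitute a closed non-zero cone, which is $N$-invariant by normality. By compactness, $\mathcal Q$ meets the intersection of any chain of such cones.

(ii) If $p\ne0$ is fixed by $H$, then $\int_{H'/H}x\cdot p\dd x$ is fixed by $H'$. It is non-zero by positivity and continuity.

(iii) For $\varepsilon>0$ let $\mathcal P_\varepsilon$ be the closed cone of all $H$-fixed $p\in\mathcal P$ such that
\[
\phi(w)\cdot p\leq e^{\varepsilon|w|}p\quad\text{for all }w\in V.
\]
It is $N$-invariant because $\rho$ is orthogonal. It is non-zero, since it contains $\int_Ve^{-\varepsilon|v|}\phi(v)\cdot p\dd v$ for every $H$-fixed $p$. By compactness, some $p\in\mathcal Q$ lies in all $\mathcal P_\varepsilon$. Then $\phi(w)\cdot p\leq p$ for all $w$. Applying this to $w$ and $-w$, we see that $p$ is fixed by $\phi(V)$.
\end{proof}

\begin{proposition}\label{prop:N}
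A locally compact group $N$ which admits a compacting automorphism is symmetric.
\end{proposition}
\begin{proof}
Let $E$ be a simple $L^1(N)$-module. By Lemma~\ref{lem:good}(i) and Zorn's lemma, there is a maximal $\alpha$-invariant good subgroup $H$. By Lemma~\ref{lem:good}(ii), the group $G/H=(N/H)\rtimes\Z$ has no non-trivial compact normal subgroup.

Suppose that $H\neq N$. Then $N/H$ is not compact, and Proposition~\ref{prop:structure} applies to it. In case (a), the preimages in $N$ of the increasing groups $\alpha^{-n}(D)$ are good by Lemma~\ref{lem:good}(ii). The closure of their union is good by Lemma~\ref{lem:good}(i). In case (b), we choose an $N$-invariant inner product on $V$, and the preimage of $\overline{\phi(V)}$ is good by Lemma~\ref{lem:good}(iii). In both cases we have found an $\alpha$-invariant good subgroup strictly larger than $H$, which is a contradiction.

So there is a non-zero $N$-invariant $p\in\mathcal P$. Integration gives $p(fv,w)=p(v,f^*w)$ for $f\in L^1(N)$. Thus $E$ is unitarizable, and Lemma~\ref{lem:criterion} finishes the proof.
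\end{proof}

To pass from $N$ to $G$, we shall induce along measures which are orthogonal to their translates. We call a self-adjoint measure $\mu\in M(N)$ \emph{wandering} if
\[
\mu*\delta_g*\mu=0\quad\text{for all }g\in G\setminus N.
\]

\begin{lemma}\label{lem:wandering}
Let $E$ be a simple $L^1(G)$-module with associated representation $\pi$. Suppose that $N$ is not compact and that $\pi$ is injective on $N$. Then there is a wandering measure $\mu$ with $\pi(\mu)^2\neq0$.
\end{lemma}
\begin{proof}
For $\sigma\in\widehat K$ let $e_\sigma\in M(K)$ be the corresponding central projection. These projections are mutually orthogonal, and $\delta_g*e_\sigma*\delta_{g^{-1}}=e_{g\sigma}$ for the conjugation action of $G$ on $\widehat K$. By the Peter--Weyl theorem, we can choose $\sigma$ with $\pi(e_\sigma)\neq0$. Its stabilizer $G_\sigma$ is open, because $g\mapsto e_{g\sigma}$ is continuous into $L^2(K)$. If $G_\sigma\sbe N$, then $\mu=e_\sigma$ is as required.

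Otherwise the orbit $O$ of $\sigma$ is finite by Lemma~\ref{lem:basic}(iv). Then $e_O=\sum_{\tau\in O}e_\tau$ is a central idempotent of $M(G)$ with $\pi(e_O)\neq0$. Since $E$ is simple, $\pi(e_O)=1$. Every $k\in\bigcap_{\tau\in O}\ker\tau$ satisfies $\delta_k*e_O=e_O$, so that $\pi(k)=1$ and $k=e$. Hence $K$ has a faithful finite-dimensional representation and is a Lie group. We may therefore apply Proposition~\ref{prop:structure}.

In case (a), let $m_n$ be the normalized Haar measure of $\alpha^n(D)$ for $n\in\Z$. The $m_n$ are self-adjoint, commute with $\delta_x$ for all $x\in N$, and satisfy $m_n*m_l=m_{\min(n,l)}$. So the $q_n=m_{n+1}-m_n$ are mutually orthogonal projections. Since $\delta_t*q_n*\delta_{t^{-1}}=q_{n+1}$, the measure $q_0$ is wandering. If $\pi(q_0)=0$, then $\pi(q_n)=0$ for all $n$, and $\pi(m_n)$ does not depend on $n$. But $\pi(m_n)\to1$ strongly as $n\to\infty$. So $\pi(m_0)=1$ and $D$ acts trivially, contrary to our assumption. Thus we may take $\mu=q_0$.

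In case (b), choose $\theta<1$ larger than the spectral radius of $\rho(t)$. Starting from any norm $|\cdot|$ on the dual space $V^*$, define a new norm by
\[
\|\chi\|=\sup\{\theta^{-n}|\chi\circ\rho(xt^n)|:x\in N,\ n\geq0\}.
\]
Then $\|\chi\circ\rho(g)\|\leq\theta\|\chi\|$ for $g\in Nt^n$ with $n\geq1$. Consequently, if $g\notin N$, then $\chi$ and $\chi\circ\rho(g)$ never lie in the same shell $O_s=\{\chi:\theta s<\|\chi\|<s\}$. These open shells cover $V^*\setminus\{0\}$.

For $f\in L^1(V)$ let $\mu_f\in M(N)$ be the push-forward of $f\dd v$ under $\phi$. The map $f\mapsto\mu_f$ is a \Star{}homomorphism, so $J=\{f:\pi(\mu_f)=0\}$ is a closed ideal of $L^1(V)$. Its hull contains a point $\chi\neq0$. Indeed, points are sets of spectral synthesis, so otherwise $J$ would contain every $f$ with $\hat f(0)=0$. In particular it would contain all functions $\delta_v*f-f$, and $\phi(V)$ would act trivially on $E$.

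Choose $s$ with $\chi\in O_s$, and choose $f$ such that $\hat f\in C_c^\infty(O_s)$ is real-valued and $\hat f(\chi)=1$. Then $\mu_f$ is self-adjoint, and $\pi(\mu_f)^2\neq0$ because $f*f\notin J$. Finally, $\delta_g*\mu_f*\delta_{g^{-1}}=\mu_{f_g}$ with $\widehat{f_g}(\chi')=\hat f(\chi'\circ\rho(g))$. For $g\notin N$ we have $\hat f\cdot\widehat{f_g}=0$, so $\mu_f$ is wandering.
\end{proof}

\begin{theorem}\label{thm:compacting}
Let $N$ be a locally compact group. If $\alpha$ is a compacting automorphism of $N$, then $N\rtimes_\alpha\Z$ is symmetric. If $\alpha\colon\R\to\Aut(N)$ is a continuous action such that $\alpha_1$ is compacting, then $N\rtimes_\alpha\R$ is symmetric.
\end{theorem}
\begin{proof}
The second statement follows from the first and Corollary~\ref{cor:extensions}. So let $G=N\rtimes_\alpha\Z$, and let $E$ be a simple $L^1(G)$-module. By Lemma~\ref{lem:criterion}, it suffices to show that self-adjoint elements have only real eigenvalues on $E$. The action on $E$ factors through the surjective \Star{}homomorphism $L^1(G)\to L^1(G/H)$, where $H=N\cap\ker\pi$. Replacing $N$ by $N/H$, we may assume that $\pi$ is injective on $N$.

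If $N$ is compact, then $G$ is unimodular and contains $\Z$ as a discrete cocompact subgroup. So $G$ is symmetric by Theorem~\ref{thm:cocompact}, and we are done.

If $N$ is not compact, let $\mu$ be as in Lemma~\ref{lem:wandering}. Since $N$ is open in $G$, we may view $B=L^1(N)$ as a closed \Star{}subalgebra of $L^1(G)$. It is symmetric by Proposition~\ref{prop:N}. If $u$ runs through the usual approximate identity of $B$, then $\pi(u*u^*)\to1$ strongly. So we can choose $u$ such that $c=\mu*u\in B$ satisfies $\pi(c*c^*)\neq0$.

Write $a\in L^1(G)$ as an absolutely convergent sum $\sum_n\delta_{t^n}*a_n$ with $a_n\in B$. Since $\mu$ is wandering, $c^**b*c=0$ for every $b\in L^1(G)$ which vanishes on $N$. Hence
\[
c^**a*c=c^**a_0*c\in B\quad\text{and}\quad c^**a^**a*c=\sum_{n\in\Z}(a_n*c)^**(a_n*c)\in B^+.
\]
By Proposition~\ref{prop:induction}, $E$ is unitarizable.
\end{proof}

Recall that a locally compact group is \emph{hyperbolic} if it is compactly generated and Gromov hyperbolic for the word metric of a compact generating set. It is \emph{elementary} if its boundary has at most two points. We can now combine our two main results.

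\begin{theorem}\label{thm:hyperbolic}
A hyperbolic locally compact group is symmetric if and only if it is amenable.
\end{theorem}
\begin{proof}
Symmetric groups are amenable by \cite{SW}. Conversely, let $G$ be amenable and hyperbolic. If $G$ is elementary, then it is compact or has an infinite cyclic discrete cocompact subgroup (see \cite[\S5]{CCMT}), and Corollary~\ref{cor:amenable} applies. Otherwise, \cite[Theorem~A]{CCMT} says that $G$ is isomorphic to $N\rtimes_\alpha\Z$ or $N\rtimes_\alpha\R$, where $\alpha_1$ is a compacting automorphism of a non-compact group $N$. So $G$ is symmetric by Theorem~\ref{thm:compacting}.
\end{proof}

We close with two concrete classes of examples. An automorphism $\alpha$ of $N$ is \emph{contractive} if $\alpha^n(x)\to e$ for all $x\in N$. A \emph{scale group} in the sense of Willis \cite{Willis} is a closed vertex-transitive group of automorphisms of a locally finite regular tree which fixes an end.

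\begin{corollary}
\begin{enumerate}[(i)]
\item If $\alpha$ is a contractive automorphism of a locally compact group $N$, then $N\rtimes_\alpha\Z$ is symmetric. In particular, $\Q_p\rtimes\Z$ is symmetric.
\item Let $\mathcal T$ be a locally finite tree, and let $G\sbe\Aut(\mathcal T)$ be a closed subgroup which fixes an end and contains a hyperbolic element. Then $G$ is symmetric. In particular, every scale group is symmetric.
\end{enumerate}
\end{corollary}
\begin{proof}
Contractive automorphisms are compacting, which gives (i). For (ii), let $N$ be the kernel of the Busemann homomorphism $G\to\Z$ at the fixed end. Choose $t\in G$ which maps to a generator of the image and translates away from that end, so that $G=N\rtimes\langle t\rangle$. Let $v$ be a vertex on the axis of $t$. Each $x\in N$ fixes a ray towards the end, so it fixes $t^{-n}v$ for all large $n$. Then $t^nxt^{-n}$ lies in the compact stabilizer of $v$. Thus conjugation by $t$ is compacting on $N$, and Theorem~\ref{thm:compacting} applies.
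\end{proof}

\begin{remark}
For a local field $\mathbb K$, the affine group $\mathbb K\rtimes\mathbb K^\times$ is a compact extension of a group $\mathbb K\rtimes\Z$ as in (i), so we recover the main result of \cite{Carter}. For exponential Lie groups, the conclusion of Theorem~\ref{thm:compacting} can also be read off from Poguntke's criterion \cite{Poguntke}. Our proof treats the connected, the totally disconnected and the mixed groups at the same time, and it requires no knowledge of the unitary dual of $N$.
\end{remark}

\end{document}
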